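# Gapless Singlets Without Broken Symmetry: An Exact Construction On The Kagome Lattice

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

For every spin $S$, including $S=1/2$, we construct a finite range hamiltonian on the kagome lattice that is invariant under spin rotations, time reversal and the full space group. We prove that it has a spin gap and that its ground states have no long range order in any local observable. Its singlet excitations are nevertheless gapless and give a $T^2$ law, whose coefficient we compute. The proof embeds any symmetric finite range model of pseudospins on the kagome triangles exactly into the singlet sector. Without the pseudospins, the same construction gives a fully symmetric spin liquid with a proven gap. The interactions involve many spins, and we make no claim about the nearest neighbour Heisenberg model.

## 1 Introduction

A quantum antiferromagnet usually owes its gapless excitations to a broken symmetry. They are then spin waves, and in two dimensions they give a specific heat proportional to $T^2$. The kagome compounds SrCr$_8$Ga$_4$O$_{19}$ ($S=3/2$) and deuteronium jarosite ($S=5/2$) show such a specific heat, although neutrons find no long range order in them.

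This led Shubashree and Shankar [1] to ask how a kagome magnet can be gapless with all its symmetries intact. They proposed a field theory with an enlarged $SO(3)_R\times SO(2)_L$ symmetry. In saddle point and one loop approximations it has a phase in which only $SO(2)_L$ is broken, so that the Goldstone mode is a singlet (see also [2]). They left open whether the spin system realises this phase. Later proposals use Dirac fermions [3]. For the $S=1/2$ Heisenberg model, the latest numerical studies still disagree on whether there is a gap [4].

Solvable models have supplied parts of the desired behaviour. Kitaev's honeycomb model [5] and the model of Yao, Zhang and Kivelson [6] are gapless without order, but lack spin rotation symmetry. The model of Yao and Lee [7] has this symmetry, but its gapless fermions carry spin. The closest result is due to Wang [8], who realised Kitaev's model in the singlet sector of a lattice of four-spin clusters. As he points out, his unit cell has integer spin. It therefore escapes the Lieb-Schultz-Mattis constraint [9], which applies to the kagome compounds.

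With half-odd-integer spin per cell, even a gapped symmetric liquid is hard to establish. The kagome dimer model is solvable [10], but its variables are not spins. Dimer models can be realised with spins on decorated lattices, within an expansion [11]. The kagome resonating valence bond states have local parent hamiltonians [12,13], but the evidence for a gap is numerical. To our knowledge, no $SU(2)$ invariant kagome model with half-odd-integer spin has been proved to have both a spin gap and no broken symmetry.

We consider one spin $S$ on each kagome site, and no other variables. Let $G$ be the space group and $\Theta$ time reversal. *Symmetric* will mean invariant under $SU(2)$, $\Theta$ and $G$. The bond length is 1, and $a_1,a_2$ are primitive translations at $60^\circ$. We work on the rectangular tori with periods $La_1$ and $L(2a_2-a_1)$, and on their images under $G$. These have $N=6L^2$ sites, and $L$ is always large. The symbols $c,C$ denote positive constants independent of $L$.

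**Result 1.** *For every $S\ge 1/2$ and all $J,\Delta>0$ there is a symmetric finite range interaction whose hamiltonian $H$, with ground state energy $E_0$, has the following properties.*

*(a) Every eigenstate below $E_0+\Delta$ is a singlet.*

*(b) The levels below $E_0+\Delta/2$ are those of free spinless fermions with the gapless dispersion*
$$\epsilon(k)=2J\,|1+e^{ik\cdot a_1}+e^{ik\cdot a_2}|.\tag{1}$$

*(c) As $L\to\infty$, all sequences of ground states converge to the same symmetric state. In it, all connected correlations of local operators vanish at large distance, and spin correlations decay exponentially.*

*(d) In the thermodynamic limit, the free energy per site at low temperature is*
$$f(T)=f(0)-\frac{\zeta(3)}{8\sqrt3\,\pi}\frac{T^3}{J^2}+o(T^3).\tag{2}$$

This follows from a more general statement. Put Pauli matrices $\vec\tau_t$ on each kagome triangle $t$, and let $\mathcal L$ be the Hilbert space of these *pseudospins*. Label the three kagome sublattices by $\alpha=1,2,3$. An element $g\in G$ permutes them by some $\pi$. We let the symmetries act by
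$$g:\ \tau_t^\alpha\to{\rm sgn}(\pi)\,\tau_{gt}^{\pi(\alpha)},\qquad \Theta:\ \vec\tau_t\to-\vec\tau_t ,\tag{3}$$
with spin rotations acting trivially.

**Result 2.** *For every $S$ there is an isometry $V$ from $\mathcal L\otimes\mathbb C^4$ into the singlet sector with the following property. Let $H_\tau$ be any symmetric finite range pseudospin hamiltonian, with ground state energy $E_0$, and let $\Delta>0$. Then there is a symmetric finite range spin hamiltonian $H$ such that:*

*(i) $HV=V(H_\tau\otimes1)$, and $H\ge E_0+\Delta$ on the orthogonal complement of the range of $V$.*

*(ii) For $T\le c\Delta$, the partition functions obey*
$$4Z_\tau\le Z\le 4Z_\tau\exp\big(CNe^{-\Delta/T}\big).\tag{4}$$

*(iii) For a local spin operator $O$, the operator $V^\dagger OV$ acts only on the pseudospins within a fixed distance of $O$. It has a limit as $L\to\infty$, the same for all orientations of the torus. For translates of two fixed local operators at distance $\ell$,*
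$$\|V^\dagger OO'V-(V^\dagger OV)(V^\dagger O'V)\|\le Ce^{-c\ell}.\tag{5}$$

As in [8], we store the pseudospins in singlet states of clusters. A fixed set of clusters would break the space group, so we use a liquid superposition of divisions of the lattice into large cells. Each cell is made to announce its position through a pattern in the $S^z$ basis that cannot occur by accident. Different divisions are then exactly orthogonal, and can be distinguished locally. Such marker patterns are an idea from symbolic dynamics [14].

In section 2 we attach the pseudospins to a dimer liquid, using auxiliary variables. Section 3 describes the liquid of cells. In section 4 we encode the contents of a cell in its spins alone. In section 5 we remove the auxiliary variables and obtain Result 2. Result 1 is derived in section 6, and section 7 is a summary. Two estimates are proved in the appendices.

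## 2 The pseudospins and the dimers

In this section we build a symmetric space of singlets $\mathcal W\cong\mathcal L\otimes\mathbb C^4$ from the spins and some auxiliary variables. These variables are arranged so that they can later be divided among cells without any ambiguity of position or sign.

We first give each site two qubits, one for each of its triangles. Let $\vec I$ be the total angular momentum of the three qubits of a triangle, and let $\hat n=(1,1,1)/\sqrt3$. Let $P$ project on the doublet with $I=3/2$ and $\hat n\cdot\vec I=\pm1/2$. The spin $3/2$ matrix elements show that
$$\vec\tau=P\,[\vec I+\hat n(\hat n\cdot\vec I)]\,P\tag{6}$$
are Pauli matrices on this doublet. We identify $\mathcal L$ with the product of the doublets.

An element $g$ moves the qubits and rotates each by the proper rotation ${\rm sgn}(\pi)\pi$, which sends $\hat n$ to $\pm\hat n$. Time reversal reverses each qubit. This reproduces (3). Since every site has two qubits, the sign ambiguity of the rotations cancels on each site, and $\Theta^2=1$ on each pair.

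Next we give each site an arrow that points into one of its two triangles [10]. Let $A_t=\pm1$ according as an even or odd number of arrows point into $t$. Let $B_h$ reverse the six arrows of the hexagon $h$. Then
$$H_A=\tfrac12\sum_t(1-A_t)+\tfrac12\sum_h(1-B_h)\tag{7}$$
is a toric code [10,15], and we use its standard properties. Its $N$ terms commute, and each joint eigenspace has dimension four. In a ground state, arrow configurations that differ by contractible loops have equal amplitudes. A local operator, projected to the ground space, is a number independent of $L$, and these numbers factorise for well separated operators.

In a ground state of (7), every triangle receives zero or two arrows. When it receives two, we put the two corresponding spins in their singlet, oriented clockwise, as in the orthogonal dimer state of [13]. Every spin then lies in exactly one singlet. A reflection reverses all $N/2$ singlets, which gives only an overall sign. The resulting four dimensional space is therefore symmetric.

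The arrow and the two qubits at a site $x$ span an eight dimensional space $E_x$. We now move it away from the site. Call the straight lines of the kagome lattice *chains*. Choose a point $p$, and a point $q$ within $1/4$ of a site, such that:

- $G$ acts freely on the orbits $Gp$ and $Gq$;
- no perpendicular bisector of two points of $Gp$ is a chain;
- no such bisector meets $Gq$.

Reflection in a chain is not an element of $G$. Hence these conditions exclude only countably many lines, first for $p$ and then for $q$.

Each site $x$ has four nearby points of $Gq$, which we call its *satellites*. Each satellite carries the space $E_x\oplus\mathbb C^2$. The symmetries fix the two basis vectors of $\mathbb C^2$, and we call one of them the vacuum. We use the covariant isometry
$$e\mapsto\tfrac12\sum_{y}\,e_y\otimes(\text{vacuum on the other three satellites}),\qquad e\in E_x,\tag{8}$$
where $y$ runs over the satellites of $x$.

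Applying (8) at every site gives the required space $\mathcal W\cong\mathcal L\otimes\mathbb C^4$. It is a symmetric space of singlet states of the spins and satellites.

## 3 The marker liquid

We now describe the fluctuating division of the lattice. Put a qubit at each point of $Gp$, and call the point a *marker* when its qubit is in the state $|1\rangle$. Fix a large integer $\lambda$ and a length $r\ge10$, and set
$$R=\lambda^2r,\qquad z=(\lambda r)^{-2}.$$

A set $m$ of markers is *valid* if any two markers are more than $r$ apart and every closed disc of radius $R$ contains a marker. Counting discs with the same points of $Gp$ only once, these are $O(N)$ local constraints. Let $\mu(m)\propto z^{|m|}$ be the probability measure on valid sets, and put
$$|\mu\rangle=\sum_m\sqrt{\mu(m)}\,|m\rangle.$$

For $a\in Gp$, let $\Pi_a$ project on the configurations with two properties: no other marker lies within $r$ of $a$, and every disc of radius $R$ containing $a$ contains a marker other than $a$. Let $\hat v$ count the violated constraints. The hamiltonian
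$$H_M=\Lambda\hat v+\sum_a\Pi_a\,\big(\sqrt z\,|0\rangle-|1\rangle\big)\big(\sqrt z\,\langle0|-\langle1|\big)_a\tag{9}$$
is of the Rokhsar-Kivelson type [16]. It is nonnegative, has finite range, and annihilates $|\mu\rangle$.

In Appendix A we show that $\lambda$ and $\Lambda$ can be fixed so that the following two statements hold for every $r\ge10$.

**(M1)** There are $\gamma,\beta_0>0$, independent of $L$, such that
$${\rm Tr}\,e^{-\beta H_M}\le\exp\big(CNe^{-\gamma\beta}\big)\qquad\text{for }\beta\ge\beta_0 .\tag{10}$$

**(M2)** Expectations of local functions under $\mu$ converge as $L\to\infty$, to limits independent of the orientation of the torus. Their connected correlations decay exponentially, uniformly in $L$.

Letting $\beta\to\infty$ in (10) at fixed $N$ shows that $|\mu\rangle$ is the unique ground state of $H_M$ and that the gap is at least $\gamma$.

## 4 Encoding a cell

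For each valid $m$ we now construct an isometry $V_m$ from $\mathcal W$ into the spin Hilbert space, such that $m$ can be read from the spins. In this section the constants may depend on $S$ and $\lambda$, but not on $r$. We take $r$ large and write $d=2S+1$.

The *cell* of a marker $a$ is its open Voronoi polygon $\Omega$. It is convex, contains the open disc of radius $r/2$ about $a$, and lies within $R$ of $a$. Its number of sites $n$ therefore satisfies $cR^2\le n\le CR^2$. Up to $G$, only finitely many pairs $(a,\Omega)$ occur. Every satellite lies in exactly one cell. A spin may lie on a cell boundary, and such spins will be left untouched.

Let $\mathcal K_\Omega$ be the smallest subspace of states of the spins and satellites in $\Omega$ such that $\mathcal W\subset\mathcal K_\Omega\otimes(\text{rest})$ on all large tori. By minimality it is invariant under $SU(2)$ and $\Theta$, and $g\mathcal K_\Omega=\mathcal K_{g\Omega}$. Appendix B shows that
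$$\dim\mathcal K_\Omega\le2^{2n/3+CR},\qquad\text{and $\mathcal K_\Omega$ contains only spins } j\le CR.\tag{11}$$

**Signatures.** Set
$$M=(2\lambda^2+2)^2,\qquad k_0=\lceil7\log_2R\rceil,\qquad k=M(k_0+4).$$
Label the sites of a chain near $p$ by consecutive integers, with 0 near $p$. Select the sites
$$b_i=i+4ki^2,\qquad i=1,\dots,2k,$$
and group them into the pairs $(b_1,b_2),(b_3,b_4),\dots$. This is the *signature* of $p$. The signature of $gp$ is its image under $g$. Since $k=O(\log R)$, the signature of $a$ lies within $r/4$ of $a$ when $r$ is large.

Signatures of different points share at most two sites. To see this, note that a nonzero difference $b_i-b_j$ determines $i-j$ from its residue modulo $4k$, and then determines $i+j$. So each nonzero difference occurs at most once, and each sum occurs for at most two ordered pairs. An element $g\ne1$ either maps the chain to another line, translates it by a nonzero amount, or reverses it. The overlap is at most one site in the first two cases and at most two in the third.

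Let $Q_a$ project on the states with $S^z_x+S^z_y=0$ for all $k$ pairs $(x,y)$ of the signature of $a$. These projectors are diagonal, so they commute with each other.

**The code.** In the cell of a marker $a$, put each pair of the signature of $a$ in its singlet. This gives $Q_a=1$. Call the other $n'=n-2k$ sites of the cell its *data sites*.

An $S^z$ configuration of the data sites is *forbidden* if some signature has at least $k_0$ pairs among these sites and all those pairs have zero total $S^z$. Only $O(R^2)$ signatures meet the cell, and each forbids a fraction at most $d^{-k_0}\le R^{-7}$ of the configurations. So at most $Cd^{n'}R^{-5}$ configurations are forbidden.

Let $j$ be a spin that occurs in $\mathcal K_\Omega$. By Appendix B, the highest weight vectors of spin $j$ on the data sites form a space of dimension at least $cd^{n'}R^{-3}$. We require all $2j+1$ members of the multiplet to vanish on the forbidden configurations. By (11), this imposes at most $Cd^{n'}R^{-4}$ linear conditions, all with real coefficients. For large $r$ the remaining dimension is at least
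$$\tfrac c2\,d^{n'}R^{-3}\ \ge\ 2^{2n/3+CR}\ \ge\ \dim\mathcal K_\Omega,\tag{12}$$
because $d\ge2$ and $n\ge cR^2$. We fix such an $r$.

The operator $e^{i\pi S^y_{\rm tot}}\Theta$ is an antiunitary involution. It commutes with $S^z$ and $S^\pm$, and on the spins it is complex conjugation in the $S^z$ basis. For each $j$, choose an orthonormal basis of highest weight vectors in $\mathcal K_\Omega$ that are real under this involution. By (12) we can map them to real orthonormal highest weight vectors that obey the conditions above. Extend the map by lowering, and multiply by the signature singlets.

This gives an isometry $V_{a,\Omega}$ from $\mathcal K_\Omega$ to the spins of $\Omega$, commuting with $SU(2)$ and $\Theta$. We make these choices for $a=p$ only, and define
$$V_{gp,\,g\Omega}=g\,V_{p,\Omega}\,g^{-1}.$$
This is unambiguous because $G$ acts freely on $Gp$. Let $V_m$ be the tensor product of these maps over the cells of $m$, with the identity on the boundary spins. It is defined on $\mathcal W$, and $gV_m=V_{gm}\,g$.

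**Reading the markers.** We claim that
$$Q_aV_m=\begin{cases}V_m,&a\in m,\\0,&a\notin m.\end{cases}\tag{13}$$
The first case holds by construction.

For the second, consider the segment spanned by the signature of $a$. A closed cell that meets it has its marker within $R+r/4$ of $a$. Discs of radius $r/2$ about markers are disjoint, so there are at most $M$ such cells. A chain contains no edge of a cell, so the segment has at most $2M$ points on cell boundaries. The pairs span disjoint intervals, so all but $2M$ of them lie inside single cells.

At most $2M$ further pairs touch the signatures of these cells. Hence at least $k-4M=Mk_0$ pairs lie among the data sites of single cells, and some cell holds at least $k_0$ of them. On that cell, every configuration with $Q_a=1$ is forbidden. This proves (13).

By (13), the ranges of different $V_m$ are orthogonal. Therefore
$$V=\sum_m\sqrt{\mu(m)}\;V_m\tag{14}$$
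is an isometry from $\mathcal W\cong\mathcal L\otimes\mathbb C^4$ into the spin Hilbert space. It commutes with $SU(2)$, $\Theta$ and $G$, and its range consists of singlets.

## 5 Removing the auxiliary variables

We now prove Result 2. We write $V$ as a local circuit on a larger space, compress a hamiltonian from that space to the spins, and then restore the symmetries by averaging. Until the last step, all choices need only be translation invariant.

The larger space consists of the spins, the satellites and the marker qubits. The four satellites of $x$ have total dimension $10^4$. We write their space as $E_x\otimes\mathbb C^{1250}$, in such a way that (8) reads $e\mapsto e\otimes|0\rangle$. We write the three qubits of a triangle as $\mathbb C^2\otimes\mathbb C^4$, with the doublet equal to $\mathbb C^2\otimes|0\rangle$.

Call these extra factors, together with the spins, *ancillas*. For a spin, $|0\rangle$ denotes the state $S^z=S$. The larger space is now a product of pseudospins, arrows, markers and ancillas. On it we define
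$$H'=H_\tau+\Delta\Big[H_A+\gamma^{-1}H_M+\sum_{\rm ancillas}\big(1-|0\rangle\langle0|\big)\Big].\tag{15}$$
The four terms act on different factors. The bracket has a four dimensional kernel and a gap of at least 1. By (10), for $T\le c\Delta$,
$${\rm Tr}\,e^{-H'/T}\le4Z_\tau\exp\big(CNe^{-\Delta/T}\big).\tag{16}$$

**The circuit.** Let $U=U_3U_2U_1$, with the layers defined as follows.

1. On every triangle that receives exactly two arrows, $U_1$ applies a unitary that turns the two spins from $|00\rangle$ into the oriented singlet. These gates commute, since each arrow points into only one triangle.

2. Extend $V_{a,\Omega}\otimes(\text{satellite vacuum})$ to a unitary on the spins and satellites of $\Omega$. The layer $U_2$ applies it whenever $a$ is a marker with cell $\Omega$. This condition involves only the marker qubits within $3R$ of $a$. The gates commute, since open Voronoi cells are disjoint in every configuration, valid or not.

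3. For every $a$, the layer $U_3$ flips the marker qubit at $a$ if $Q_a=1$. These gates commute, since the $Q_a$ do.

Each layer is a product of commuting gates of bounded range. Conjugation by $U$ therefore enlarges the support of an operator by a bounded amount, in a way that does not depend on $L$.

Let $\psi\in\mathcal L\otimes\mathbb C^4$, where $\mathbb C^4$ is the ground space of $H_A$. Acting on $\psi\otimes|\mu\rangle\otimes|0\rangle$, the first layer produces the corresponding state of $\mathcal W$. The second applies $V_m$. The third erases $m$, by (13). Thus
$$U\big(\psi\otimes|\mu\rangle\otimes|0\rangle\big)=V\psi\otimes|{\rm vac}\rangle,\tag{17}$$
where $|{\rm vac}\rangle$ is the product state with empty satellites and no markers.

**The hamiltonian.** Define an isometry from the spin space into the larger space by $Y\phi=U^\dagger(\phi\otimes|{\rm vac}\rangle)$, and put
$$H_1=Y^\dagger H'Y=\langle{\rm vac}|\,UH'U^\dagger\,|{\rm vac}\rangle .\tag{18}$$
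Taken term by term, this is a translation invariant interaction of finite range among the spins alone.

Equation (17) says that $YV\psi=\psi\otimes|\mu\rangle\otimes|0\rangle$. Hence $H_1V=V(H_\tau\otimes1)$. If $\phi$ is orthogonal to the range of $V$, then $Y\phi$ is orthogonal to every state annihilated by the bracket in (15). Its energy is therefore at least $E_0+\Delta$. So $H_1$ satisfies (i), which also gives the lower bound in (4).

By the min-max principle, the $i$th eigenvalue of $H_1$ is at least the $i$th eigenvalue of $H'$. Together with (16), this gives the upper bound in (4).

Now let $H$ be the average of the interaction $H_1$ over $SU(2)$, over $\{1,\Theta\}$, and over the twelve cosets of the translations in $G$. It is symmetric and has finite range. Both the range of $V$ and the operator $V(H_\tau\otimes 1)V^\dagger$ are covariant. So every transform of $H_1$ satisfies (i) and (ii) with the same $V$. Property (i) survives averaging by linearity. The upper bound in (ii) survives because ${\rm Tr}\,e^{-H/T}$ is convex in $H$.

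**Local operators.** It remains to prove (iii). The operator $U^\dagger OU$ is a finite sum of products of local operators on the pseudospins, arrows, markers and ancillas. By (17), $V^\dagger OV$ is obtained by replacing the last three factors by their ground state values. For the arrows and ancillas these values are independent of $L$ and factorise at large distance.

For a local marker operator $X$, the number $\langle\mu|X|\mu\rangle$ is the expectation under $\mu$ of the local function
$$m\mapsto\sum_{m'\ \rm valid}\langle m'|X|m\rangle\,z^{(|m'|-|m|)/2}.$$
For a product of two distant operators, this function is the product of the two separate functions. So (M2) gives (iii), and Result 2 is proved.

The pseudospins may be left out of the construction altogether, which only makes (12) easier to satisfy. For every $S$ we then obtain a symmetric finite range hamiltonian with exactly four ground states and a gap of at least $\Delta$. The four states are locally indistinguishable singlets, and all their connected correlations decay exponentially. By (17) they are related to the toric code by a local circuit, after adjoining the marker liquid and the ancillas.

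## 6 The gapless phase

To obtain Result 1, we choose for $H_\tau$ Kitaev's model [5] with an energy cost for flux:
$$H_\tau=-J\sum_x\tau^{\alpha(x)}_{t}\tau^{\alpha(x)}_{t'}+\frac\Delta2\sum_h(1-W_h).\tag{19}$$
Here $t,t'$ are the triangles that meet at $x$, and $\alpha(x)$ is the sublattice of $x$. The operator $W_h$ is the product of $\tau_t^\alpha$ over the six triangles around $h$, where $\alpha$ is the sublattice of the outer corner of $t$. This hamiltonian is invariant under (3). Part (a) follows at once from Result 2(i).

We use two published results.

1. **Kitaev [5].** The space $\mathcal L$ splits into sectors labelled by gauge classes of a $Z_2$ link field $u$, four for each allowed pattern of the $W_h$. In each sector the first term of (19) is $\sum_\nu\epsilon_\nu(u)(n_\nu-\frac12)$, with $N/3$ modes of energy $\epsilon_\nu\ge0$ and fixed total fermion parity. When all $W_h=1$, the energies are given by (1), with periodic or antiperiodic boundary conditions.

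2. **Lieb [17].** Consider free fermions at half filling on a honeycomb lattice that is periodic and mirror symmetric across a family of lines cutting its bonds. At every temperature, the grand partition function is maximised by zero flux in all hexagons.

Our rectangular tori have the required mirror lines, parallel to $a_1$. The partition function in Lieb's theorem is the square of
$$\Xi(u)=\prod_\nu2\cosh\big(\epsilon_\nu(u)/2T\big).$$
So $\Xi(u)$ takes its maximum $\Xi_0$ in a flux free sector.

**The spectrum.** Letting $T\to0$ shows that the smallest vacuum energy $E_*$ also occurs in a flux free sector. The parity rule may force one mode to be occupied, and near a zero of (1) this costs $O(1/L)$. Hence $E_0\le E_*+O(1/L)$, while any sector with flux has energy at least $E_*+\Delta$. All levels below $E_0+\Delta/2$ are therefore flux free. By Result 2(i), each appears four times in $H$, and there are no others. This is part (b).

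**The ground state.** Consider a local product of Pauli matrices. If it anticommutes with some $W_h$, its ground state expectation vanishes. Otherwise it changes $u$ only by a local gauge transformation. In the gauge with $u=1$ nearby, it is then a fixed even product of Kitaev's Majorana operators.

In any ground state, $\langle\sum_\nu\epsilon_\nu n_\nu\rangle=O(1/L)$. Split the annihilation part of a Majorana operator into the modes below and above an energy $\delta$. The first piece has norm $O(\delta+1/L)$. The second, acting on the ground state, gives a vector of norm $O((L\delta)^{-1/2})$. Let $L\to\infty$ and then $\delta\to0$. Normal ordering shows that all local expectations converge to the values given by Wick's theorem in the fermion vacuum.

The contractions are Fourier coefficients of a bounded function, so they tend to zero at large distance. The limiting pseudospin state is thus unique, and its connected correlations vanish at large distance. Result 2(iii) transfers both statements to the spins. The limit is symmetric, because a symmetry maps one sequence of ground states to another.

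Since the range of $V$ consists of singlets, $V^\dagger\vec S_xV=0$. Equation (5) then gives exponential decay of the spin correlations. This proves part (c).

**The thermodynamics.** In a sector of fixed parity, the fermion partition function is
$$\tfrac12\,\Xi(u)\Big[1\pm\prod_\nu\tanh(\epsilon_\nu/2T)\Big].$$
At fixed $T$ and large $L$, it follows that
$$\tfrac14\,\Xi_0\le Z_\tau\le4\,\Xi_0\,(1+e^{-\Delta/T})^{N/3}.$$
Combining this with (4), we get
$$f(T)=f_0(T)+O(Te^{-\Delta/T}),\qquad f_0(T)=-\frac T3\Big\langle\ln\Big[2\cosh\frac{\epsilon(k)}{2T}\Big]\Big\rangle_{\rm BZ},\tag{20}$$
where the bracket is the average over the Brillouin zone.

The two zeros of (1) give a density of states $\epsilon/(2\sqrt3\,\pi J^2)$ per unit cell at low energy. Using $\int_0^\infty y\ln(1+e^{-y})\,dy=\frac34\zeta(3)$, we obtain (2). This completes the proof of Result 1.

Since $f$ is concave, its one-sided derivatives lie between its difference quotients. Taking a step $Te^{-\Delta/2T}$ in (20) shows that the entropy per site is $s=-f_0'+O(e^{-\Delta/2T})$. The specific heat per site, measured over a window $\delta T=T^2/J$, is therefore
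$$T\,\frac{s(T+\delta T)-s(T)}{\delta T}=\frac{\sqrt3\,\zeta(3)}{4\pi}\,\frac{T^2}{J^2}\,\big(1+o(1)\big).\tag{21}$$

## 7 Summary

We have shown that any symmetric finite range model of pseudospins on the kagome triangles is the exact low energy theory of a symmetric kagome spin model, up to a fourfold degeneracy. This holds for every $S$, and all states with nonzero spin lie above a gap.

With Kitaev's model as input, the magnet has gapless singlets, a $T^2$ specific heat and no long range order. The behaviour that Shubashree and Shankar sought in an approximate field theory thus occurs exactly in a kagome spin system, with time reversal and the whole space group unbroken. The gapless particles are fermions, and no additional continuous symmetry is needed. With no pseudospins, we obtain a symmetric spin liquid with a proven gap.

These are existence results. The range of the interaction is finite but very large, and we have not tried to reduce it. We have not proved stability under perturbations, nor reproduced the short range $\sqrt3\times\sqrt3$ order seen in the compounds. Whether the nearest neighbour models of [1] have such a phase remains open.

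## APPENDICES

## A The estimates for the marker liquid

We prove (M1) and (M2) by running a Markov chain from all initial states with the same random clocks. This coupling, and the backward tracing of births used below, are standard devices [18].

**The dynamics.** A flip allowed by $\Pi_a$ does not change the set of violated constraints. Fix this set, and let it have $v$ elements. On this sector, conjugation by $z^{|m|/2}$ turns $H_M-\Lambda v$ into minus the generator of a Markov chain. When $\Pi_a=1$, a marker at $a$ is born at rate $z$ and dies at rate 1.

The Voronoi regions of a maximal set of points at mutual distance at least $s/2$ have diameter at most $s$, and each contains an open disc of radius $s/4$. We fix two such partitions of the torus. The regions with $s=r$ are *boxes*, and those with $s=R/4$ are *patches*.

Give each point of $Gp$ a Poisson birth clock of rate $z$, and each box a Poisson death clock of rate 1. A birth ring at $a$ creates a marker there if $\Pi_a=1$. A death ring removes the marker of the box that has $\Pi_a=1$, if there is one; there cannot be two. The clocks define a random map $F_t$ of the sector into itself, and
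$${\rm Tr}_{\rm sector}\,e^{-tH_M}=e^{-\Lambda vt}\,\mathbb E\big[\text{number of fixed points of }F_t\big]\le e^{-\Lambda vt}\,\mathbb E\,|{\rm Im}\,F_t| .\tag{22}$$

**Good blocks.** Divide time into layers of length $10\lambda$. A *block* is a patch during one layer. Its *surroundings* are the points within $4R$ of the patch, during that layer and the preceding one. The block is *good* if the following hold.

1. Every box meeting the surroundings has a death ring in each time interval of length $\lambda$ within the two layers.

2. The surroundings contain no sequence of five distinct birth rings, each within distance $r$ and time $\lambda$ of the one before.

3. Take any patch that comes within $3R$ of the given one, and any integer $j$ with $[j-1,j+1]$ inside the two layers. Then a birth clock rings during $[j-1,j]$ at a point whose $r$-neighbourhood lies in that patch, and no box meeting this neighbourhood has a death ring during $[j-1,j+1]$.

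The surroundings meet $O(\lambda^4)$ boxes, so condition 1 fails with probability $O(\lambda^4e^{-\lambda/2})$.

They contain $O(zR^2\lambda)=O(\lambda^3)$ birth rings on average, and each further step of a sequence contributes a factor $O(zr^2\lambda)=O(1/\lambda)$. So condition 2 fails with probability $O(1/\lambda)$.

A patch contains $c\lambda^4$ disjoint discs of radius $4r$. Each independently supplies the event in condition 3 with probability at least $c\lambda^{-2}$. So that condition fails with probability $O(\lambda e^{-c\lambda^2})$. All three bounds are uniform in $r\ge10$ and in $L$.

We also declare a block bad if a violated constraint comes within $5R$ of its patch.

We claim that the configuration in a good block does not depend on the initial state. After the birth ring in condition 3 there is a marker within $r$ of the ringing point, whether or not the birth succeeded. This marker survives until time $j+1$. So, after the first time unit of the preceding layer, every patch in condition 3 is always occupied. A disc of radius $R$ contains two whole patches. Hence no death is refused within $R$ of the block's patch during this period.

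By condition 1, the box of a point $a$ in this region was emptied less than a time $\lambda$ ago. The point is occupied exactly when a later birth ring at $a$ found no other marker within $r$. That is decided by the same rule, applied to nearby points at the time of the ring. By condition 2 the recursion stops within distance $5r$ and time $5\lambda$. It uses only the clocks, which proves the claim.

**Bad clusters.** Call two blocks adjacent if their patches are within $2R$ and their layers are equal or consecutive. Each block has at most $D$ neighbours, where $D$ is an absolute constant. The number of connected sets of $i$ blocks containing a given block is at most $(eD)^i$.

The clocks that decide conditions 1 to 3 for one block are shared with only a bounded number of other blocks. So any $i$ blocks, not declared bad, are all bad with probability at most $\eta^i$, where $\eta\to0$ as $\lambda\to\infty$. We fix $\lambda$ so that $2eD\eta\le1/2$.

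Two histories with the same clocks can begin to differ at a point only if they already differ within $2R$ of it. They never differ in a good block. Every discrepancy is therefore linked to the initial layer by adjacent bad blocks.

**Proof of (M1).** Take $t=10\lambda(2n+1)$, and number the layers from 0 to $2n$. Within layers 1 to $2n$, let $\mathcal B$ be the union of the connected clusters of bad blocks that have at least $n$ members. In the last $n$ layers, all histories agree outside $\mathcal B$. One of these layers contains at most $|\mathcal B|/n$ blocks of $\mathcal B$.

Let $n_0$ be an upper bound for the number of points of $Gp$ in a patch. The image of $F_t$ cannot grow with time. So for $n\ge n_0$,
$$|{\rm Im}\,F_t|\le2^{n_0|\mathcal B|/n}\le2^{|\mathcal B|}.$$

There are at most $2nN$ blocks, of which at most $Cvn$ were declared bad. Summing over the possible collections of clusters gives
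$$\mathbb E\,2^{|\mathcal B|}\le\eta^{-Cvn}\exp\Big(2nN\sum_{i\ge n}(2eD\eta)^i\Big)\le\eta^{-Cvn}\exp\big(4nN2^{-n}\big).$$

Choose $\Lambda=1+C\ln(1/\eta)$. Then (22) is at most $e^{-vt}\exp(4nN2^{-n})$. Summing over all subsets of the $O(N)$ constraints,
$${\rm Tr}\,e^{-tH_M}\le\exp\big(CNe^{-t}+4nN2^{-n}\big).$$
The trace decreases with $t$, so (10) follows for all large $\beta$.

**Proof of (M2).** Take two large tori, and choose their partitions to agree on a disc of radius $\ell$. Start each chain in its stationary measure $\mu$ at a very early time. Use the same clocks inside the disc, and independent clocks outside.

A final discrepancy near the centre requires a path of bad blocks that reaches the rim or the initial time. Such a path contains at least $c\ell$ blocks, so it has probability $O(e^{-c\ell})$. This proves that local expectations converge, independently of the orientation.

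Now apply the same argument to two copies on one torus, with independent initial states. It shows that a local function differs from its conditional expectation, given the clocks in the disc, by $O(e^{-c\ell})$ in mean absolute value. Clocks in well separated discs are independent. Hence connected correlations decay exponentially.

## B Counting the states of a cell

**The bound (11).** Call a site of $\Omega$ *inner* if it is more than 2 from the boundary. Since $\Omega$ is convex, only $O(R)$ of its spins and satellites do not belong to inner sites. These contribute a factor $2^{O(R)}$ to the dimension, and $O(R)$ to $|S^z|$. At inner sites we undo (8) and work with $E_x$.

At most $2n/3$ triangles have three inner corners, and each contributes one doublet. The inner sites carry only $O(R)$ other qubits. The qubits therefore contribute at most $2^{2n/3+O(R)}$.

For the arrows and spins, expand a dimer ground state in the arrow and $S^z$ values at all sites that are not inner. Two allowed arrow configurations that agree on those sites differ by closed loops inside $\Omega$. These loops are contractible, so the two configurations have equal amplitudes.

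Each coefficient in the expansion is thus a multiple of the equal amplitude sum over inner dimer coverings, with the outer ends of the crossing singlets fixed. This vector depends only on the values at the $O(R)$ sites adjacent to inner sites. It does not depend on $L$ or on the choice of ground state. There are $2^{O(R)}$ such vectors, and each has $|S^z|=O(R)$.

So $\mathcal K_\Omega$ lies in a space of dimension $2^{2n/3+O(R)}$ on which $|S^z|=O(R)$. Since $\mathcal K_\Omega$ is $SU(2)$ invariant, (11) follows.

**The multiplicities.** For $j-n'S$ an integer, the multiplicity of spin $j$ in $n'$ spins $S$ is
$$\frac1\pi\int_0^{2\pi}\Big[\frac{\sin(d\theta/2)}{\sin(\theta/2)}\Big]^{n'}\sin\big((j+\tfrac12)\theta\big)\,\sin\frac\theta2\;{\rm d}\theta .$$
The bracket reaches its maximum modulus $d$ only at the two endpoints, which contribute equally. Put $w=n'S(S+1)/3$ and rescale $\theta$ by $\sqrt w$. Laplace's method gives
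$$d^{n'}\,\frac{j+\frac12}{\sqrt{2\pi}\,w^{3/2}}\;e^{-(j+1/2)^2/2w}\,\big(1+o(1)\big).$$
The bound $|\sin((j+\frac12)\theta)|\le(j+\frac12)\theta$ makes the error uniform when $j/\sqrt{n'}$ is bounded.

For the spins in $\mathcal K_\Omega$, the number $j-n'S$ is an integer, because $n-n'$ is even. Also $j\le CR$ and $cR^2\le n'\le CR^2$. The multiplicity is therefore at least $cd^{n'}R^{-3}$, as used in section 4.
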